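\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Kato-Ponce inequality for L\'evy generators]
{Kato-Ponce inequality for arbitrary L\'evy generators
with constants independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Bilinear Fourier multipliers, Dimension-free estimates,
Kato-Ponce inequality, Negative definite functions}

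\subjclass[2020]{42B15, 42B25, 47D07, 60G51}

\begin{abstract}
We prove the Kato-Ponce inequality for all positive powers of an arbitrary L\'evy generator on $\R^n$.
No smoothness of the symbol is assumed, and the constant depends neither on the generator nor on $n$.
The $L^\infty$ endpoint is included. The $L^1$ endpoint holds uniformly for symmetric generators, but not for general ones.
A commutator estimate and a bilinear multiplier theorem of Coifman-Meyer type are obtained with the same uniformity.
\end{abstract}

\maketitle

\section{Introduction}
The symbols treated in this paper are the continuous negative definite functions on $\R^n$, namely
\begin{equation}\label{LK}
\psi(\xi)=c-i\ell\cdot\xi+|B\xi|^2
+\int_{\R^n\setminus\{0\}}\big(1-e^{iy\cdot\xi}+iy\cdot\xi\,\mathbf{1}_{|y|\le1}\big)\,d\nu(y),
\end{equation}
where $c\ge0$, $\ell\in\R^n$, $B$ is a real $n\times n$ matrix and $\nu$ is a nonnegative measure with
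$\int\min\{1,|y|^2\}\,d\nu<\infty$. We exclude $\psi\equiv0$ and call $L=\psi(D)$ a \emph{L\'evy generator}.
The operators $-L$ are exactly the nonzero generators of convolution semigroups of nonnegative measures of mass at most one
(see \cite{Jacob}). For $s>0$, $L^s$ is the Fourier multiplier operator with symbol $\psi^s$ (principal branch).
Examples of $L$ are $-\Delta$, $I-\Delta$, the heat operator, the discrete Laplacian,
and the stable operators with symbol $\int_{S^{n-1}}|\xi\cdot\omega|^\alpha d\mu(\omega)$,
where $0<\alpha<2$ and $\mu$ is any finite measure.
The derivatives of $\psi$ need not decay, as for symbols of $S_{0,0}$-type.
They need not even exist: the Weierstrass function $\sum_{k\ge0}2^{-k}(1-\cos2^k\xi)$ has the form \eqref{LK}.

Our subject is the Kato-Ponce inequality
\begin{equation}\label{KP}
\|L^s(f_1f_2)\|_{L^p}\le C\big(
\|L^sf_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}+\|f_1\|_{L^{\wt p_1}}\|L^sf_2\|_{L^{\wt p_2}}\big)
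\end{equation}
for $f_1,f_2\in\Sh(\R^n)$, where it is always assumed that
\[
\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{\wt p_1}+\frac1{\wt p_2}.
\]
For the Laplacian it goes back to Kato-Ponce \cite{KP} and Christ-Weinstein \cite{CW}.
The range of exponents was extended by Grafakos-Oh \cite{GO} and Muscalu-Schlag \cite{MS}.
The $L^\infty$ endpoint is due to Bourgain-Li \cite{BL}, and the $L^1$ endpoint to Oh-Wu \cite{OW}.
For $p\ge1$ these works give the following.

\begin{thmA}[\cite{BL,GO,MS,OW}]
Let $L=-\Delta$, $s>0$ and $1\le p\le\infty$.
If $1<p_1,p_2,\wt p_1,\wt p_2\le\infty$, or if $(p_1,p_2)=(\wt p_1,\wt p_2)=(1,\infty)$,
then \eqref{KP} holds with $C$ depending on $n$, $s$ and the exponents.
\end{thmA}

The proofs use the Coifman-Meyer theorem \cite{CM} or kernel estimates for smooth dyadic decompositions.
They need the smoothness of the symbol away from the origin, and their constants depend on $n$.
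For other generators, Leibniz rules were obtained by Coulhon-Russ-Tardivel-Nachef \cite{CRT},
Bernicot-Coulhon-Frey \cite{BCF} and Bernicot-Frey \cite{BF} under assumptions of volume doubling and heat kernel decay.
Wr\'obel \cite{Wrobel} obtained them, together with a bilinear multiplier theorem,
under assumptions on the functional calculus and on the spectra of products.
Such hypotheses are not available for a general $\psi$.
For $0<s\le1$ and real $\psi$, some cases of \eqref{KP} can be derived from Meyer's inequalities for the carr\'e du champ \cite{Meyer}.

Kato-Ponce type inequalities for bilinear symbols whose derivatives have no extra decay were proved by
Naibo-Thomson \cite{NT} and Shida \cite{Shida}. They concern the class $BS^{-n/2}_{0,0}$ and Besov spaces.
Following Miyachi-Tomita \cite{MT}, the proof in \cite{Shida} combines the Cauchy-Schwarz inequality with the pointwise estimate
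\begin{equation}\label{lattice}
\sum_{k\in\Z^n}|\varphi(D-k)f|^2\le C_{n,\varphi}\,(1+|\cdot|)^{-n-1}*|f|^2,\qquad \varphi\in\Sh(\R^n).
\end{equation}

We replace \eqref{lattice} by an exact identity adapted to $\psi$,
and show that \eqref{KP} needs neither smoothness nor any dependence on the dimension.
Our main result is as follows.

\begin{thm}\label{main1}
Let $s>0$ and $1\le p\le\infty$. In each of the following cases, \eqref{KP} holds with a constant
that depends only on $s$ and the exponents, and not on $n$ or $\psi$.
\begin{enumerate}
\item $L$ is any L\'evy generator and $1<p_1,p_2,\wt p_1,\wt p_2\le\infty$.
\item $L$ is any L\'evy generator with real symbol and $(p_1,p_2)=(\wt p_1,\wt p_2)=(1,\infty)$.
\end{enumerate}
\end{thm}

The derivatives can be redistributed in the remainder
\[
\Lambda(f_1,f_2)=L^s(f_1f_2)-f_2L^sf_1-f_1L^sf_2 .
\]
We put $\gamma(p_1,p_2)=\min\{1/2,\,1-1/p_1,\,1-1/p_2\}$.

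\begin{thm}\label{main2}
Let $1<p_1,p_2,\wt p_1,\wt p_2<\infty$, $p\ge1$, and $s=s_1+s_2=\wt s_1+\wt s_2$ with $s_i,\wt s_i>0$.
If $s_2<\gamma(p_1,p_2)$ and $\wt s_1<\gamma(\wt p_1,\wt p_2)$, then
\[
\|\Lambda(f_1,f_2)\|_{L^p}\le C\big(
\|L^{s_1}f_1\|_{L^{p_1}}\|L^{s_2}f_2\|_{L^{p_2}}
+\|L^{\wt s_1}f_1\|_{L^{\wt p_1}}\|L^{\wt s_2}f_2\|_{L^{\wt p_2}}\big)
\]
for all L\'evy generators $L$ and all $f_1,f_2\in\Sh(\R^n)$, with $C$ independent of $n$ and $\psi$.
\end{thm}

The product can also be replaced by a bilinear Fourier multiplier operator
\[
T_\sigma(f_1,f_2)(x)=\frac1{(2\pi)^{2n}}\int_{(\R^n)^2}e^{ix\cdot(\xi_1+\xi_2)}
\sigma(\xi_1,\xi_2)\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)\,d\xi_1d\xi_2 .
\]
We write $\Sigma_\theta=\{z\in\C\setminus\{0\}:|\arg z|<\theta\}$.

\begin{thm}\label{main3}
Let $\pi/2<\theta<\pi$ and $0<\delta\le1$. Let $F(z_0,z_1,z_2)$ be holomorphic on $\Sigma_\theta^3$ and satisfy
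\begin{equation}\label{F-cond}
|F(z)|\le1,\qquad
|z_i\partial_{z_i}F(z)|\le\Big(\frac{|z_i|}{\min_{j\ne i}|z_j|}\Big)^{\delta},\quad i=0,1,2.
\end{equation}
For a L\'evy generator $L=\psi(D)$, set
$\sigma(\xi_1,\xi_2)=F(\psi(\xi_1+\xi_2),\psi(\xi_1),\psi(\xi_2))$.
If $s\ge0$ and $1<p,p_1,p_2,\wt p_1,\wt p_2<\infty$, then
\[
\|L^sT_\sigma(f_1,f_2)\|_{L^p}\le C\big(
\|L^sf_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}+\|f_1\|_{L^{\wt p_1}}\|L^sf_2\|_{L^{\wt p_2}}\big)
\]
for all $f_1,f_2\in\Sh(\R^n)$, where $C$ depends only on $\theta$, $\delta$, $s$ and the exponents.
\end{thm}

Neither the condition $p\ge1$ nor the reality of $\psi$ can be dropped from Theorem \ref{main1}.

\begin{thm}\label{main4}
Let $s>0$.
\begin{enumerate}
\item If $p<1\le p_1,p_2,\wt p_1,\wt p_2$, then for each $n$ there is no constant $C$
such that \eqref{KP} holds for all L\'evy generators on $\R^n$ with real symbol.
\item If $(p_1,p_2)=(\wt p_1,\wt p_2)=(1,\infty)$, then there is no constant $C$
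such that \eqref{KP} holds for all $n$ and all L\'evy generators.
\end{enumerate}
\end{thm}

Let us compare these statements with earlier ones.
First, for $L=-\Delta$ and $L=I-\Delta$, Theorem \ref{main1} says that the classical Kato-Ponce inequalities
of every order are dimension-free, including the endpoints of Bourgain-Li and Oh-Wu.
To our knowledge this special case is already new.
Secondly, Theorem \ref{main3} with $s=0$ is a bilinear counterpart of Stein's dimension-free multiplier theory \cite{Stein}.
For $L=-\Delta$ it applies, for instance, to $(|\xi_1|+|\xi_2|)^{iy}$, $y\in\R$, and to
\[
\frac{|\xi_1|^a|\xi_2|^b|\xi_1+\xi_2|^c}{(|\xi_1|+|\xi_2|+|\xi_1+\xi_2|)^{a+b+c}},\qquad a,b,c\ge0 .
\]
Thirdly, Theorem \ref{main2} is a version of the commutator estimate of Kenig-Ponce-Vega \cite{KPV}.
Finally, we leave two questions open.
One is \eqref{KP} when $(p_1,p_2)\ne(\wt p_1,\wt p_2)$ and one of these four exponents equals $1$.
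The other is the optimality of $\gamma(p_1,p_2)$ when $p_1<2$ or $p_2<2$.

Several ingredients of the proofs are known.
The identity \eqref{chaos}, which replaces \eqref{lattice}, is a form of the Wiener-It\^o chaos expansion
(see Houdr\'e-P\'erez-Abreu \cite{HP} and Ledoux \cite{Ledoux}).
The idea of gaining a small power from a commutator and then interpolating comes from \cite{BL}.
The pointwise interpolation is of Hedberg type, and was used for products by Brezis-Mironescu \cite{BM}.

Section \ref{section2} collects linear estimates, and Section \ref{section3} contains the bilinear lemmas.
Theorems \ref{main1} and \ref{main2} are proved in Section \ref{section4},
Theorem \ref{main3} in Section \ref{section5}, and Theorem \ref{main4} in Section \ref{section6}.

\section{Preliminaries}\label{section2}
In Sections \ref{section2}--\ref{section5}, the constants implicit in $\lesssim$ and $\approx$
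may depend on orders and exponents, but never on $n$ or $\psi$.
Hence each estimate can also be applied to $t\psi$, $1+t\psi$ and $\psi(-\,\cdot)$, where $t>0$.
We use $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, and $\|\cdot\|_p$ is the norm of $L^p(\R^n)$.

From \eqref{LK} we have $\operatorname{Re}\psi\ge0$ and $\psi(-\xi)=\overline{\psi(\xi)}$, and $\psi$ grows at most quadratically.
The zero set of $\psi$ is empty or a proper closed subgroup, so $\psi\ne0$ almost everywhere.
The operator $P_t=e^{-tL}$ is convolution with a nonnegative measure of mass $e^{-ct}$.
Its transpose corresponds to $\psi(-\,\cdot)$, and equals $P_t$ if $\psi$ is real.

Set $R_t=(I+tL)^{-1}$. For $\alpha>0$,
\begin{equation}\label{resolvent}
R_t^\alpha=c_\alpha\int_0^\infty\tau^{\alpha-1}e^{-\tau}P_{t\tau}\,d\tau,\qquad
(tL)^\alpha R_t^\alpha=(I-R_t)^\alpha=\sum_{k\ge0}\binom\alpha k(-R_t)^k,
\end{equation}
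where $c_\alpha\tau^{\alpha-1}e^{-\tau}$ is a probability density.
Both operators are bounded on every $L^p$, $1\le p\le\infty$, with norms $\lesssim1$.

We work in the algebra $\A\supset\Sh(\R^n)$ of smooth functions whose derivatives of all orders $\ge0$ are integrable.
It is preserved by $L$ and by convolution with finite measures, and hence by $L^s$ and $(I+L)^s$.
The Fourier transforms of its elements decrease rapidly.
This justifies all the decompositions below by Fubini's theorem on the Fourier side.

For a positive integer $N$ put $S_t=(I-R_t)^N$. If $0<s<N$, then
\begin{equation}\label{reproducing}
L^s=c_1\int_0^\infty\tau^{-s}S_\tau\frac{d\tau}\tau,\qquad
I=c_2\int_0^\infty R_t^NS_t\frac{dt}t
\end{equation}
with $c_1=c_1(s,N)$ and $c_2=c_2(N)$. Moreover,
\begin{equation}\label{Phi}
\Phi_t:=c_2\int_t^\infty R_u^NS_u\frac{du}u=\pi_N(R_t),\qquad
\pi_N(r)=c_2\int_0^r\rho^{N-1}(1-\rho)^{N-1}d\rho .
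\end{equation}
The corresponding scalar identities follow from changes of variables on $(0,\infty)$ and analytic continuation.
The polynomial $\pi_N(r)$ is divisible by $r^N$, and $1-\pi_N(r)$ is divisible by $(1-r)^N$.

Define
\[
\M f=|f|+\sup_{T>0}\frac1T\int_0^TP_\tau|f|\,d\tau,\qquad
M_t=I+\int_0^\infty\tau^{-1/2}e^{-\tau/2}P_{t\tau}\,d\tau,
\]
and $[f]_t=(M_t|f|^2)^{1/2}$.
Since $P_t$ is contractive on $L^1$ and $L^\infty$, the maximal ergodic theorem \cite[Section VIII.7]{DS} gives
\begin{equation}\label{ergodic}
\|\M f\|_p\lesssim\|f\|_p,\qquad 1<p\le\infty .
\end{equation}
If $k\ge0$ is nonincreasing, then $\int_0^\infty k(\tau)P_{t\tau}|f|\,d\tau\le\|k\|_{L^1}\M f$.
The density in \eqref{resolvent} has a nonincreasing majorant of integral at most $1+\alpha$. Therefore
\[
R_t^\alpha|f|\le(1+\alpha)\M f,\qquad M_t|f|\lesssim\min\{\M f,[f]_t\}.
\]
We also have $R_t^\alpha|f|\lesssim M_t|f|$ when $\alpha=0$ or $\alpha\ge1/2$.

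\begin{lem}\label{lem-St}
Let $0<s<N-1$ and $1\le p\le\infty$. For $f\in\A$,
\[
|S_tf|\lesssim\min\{\M f,\,t^s\M L^sf\},\qquad
\|S_tf\|_p\lesssim\min\{\|f\|_p,\,t^s\|L^sf\|_p\}.
\]
\end{lem}

\begin{proof}
Use the definition of $S_t$, the identity $S_t=(I-R_t)^{N-s}R_t^s(tL)^s$,
and the convergence of $\sum_k(1+k)|\binom{N-s}k|$.
\end{proof}

For a family of functions $F=(F_t)_{t>0}$ and $k=1,2$, we write
\[
\|F\|_{p,k}=\Big\|\Big(\int_0^\infty|F_t|^k\frac{dt}t\Big)^{1/k}\Big\|_p,\qquad
\|F\|^*_{p,k}=\Big(\int_0^\infty\|F_t\|_p^k\frac{dt}t\Big)^{1/k}.
\]

\begin{lem}\label{lem-vector}
\begin{enumerate}
\item Uniformly in $a>0$, the map $(F_t)\mapsto(M_{at}F_t)$ is bounded for $\|\cdot\|_{p,1}$, $1\le p<\infty$,
and for $\|\cdot\|_{p,2}$, $1<p<\infty$.
The map $(F_t)\mapsto([F_t]_{at})$ is uniformly bounded for $\|\cdot\|_{p,2}$, $2\le p<\infty$.
\item If $\alpha,\beta>0$ and $1<p<\infty$, then
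$\|((I-R_t)^\alpha R_t^\beta f)_{t>0}\|_{p,2}\lesssim\|f\|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The bound for $\|\cdot\|_{p,1}$ is dual to \eqref{ergodic} for the transposed semigroup.
Applied to $|F_t|^2$ with exponent $p/2$, it gives the last assertion.
The bound for $\|\cdot\|_{p,2}$ follows for $p\ge2$, and then for $p<2$ by duality.

(2) We use the transference theorem \cite{CRW,Fendler}.
It says that for a strongly continuous semigroup of positive contractions on $L^p$ and $k\in L^1(0,\infty)$,
the norm of $\int_0^\infty k(\tau)P_\tau\,d\tau$ is at most the norm of convolution with $k$ on $L^p(\R)$.
By \eqref{resolvent}, $q(z)=z^\alpha(1+z)^{-\alpha-\beta}$ is the Laplace transform of an integrable function.
Finite sums $\sum_j\pm q(i2^jty)$ satisfy the Mikhlin condition in $y\in\R$ uniformly.
Transference and Khintchine's inequality give
$\|(\sum_j|q(2^jtL)f|^2)^{1/2}\|_p\lesssim\|f\|_p$ for every $t$.
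More generally, if $\{e_m\}$ is an orthonormal basis of $L^2((0,\infty),dt/t)$ consisting of trigonometric systems in $\log t$
on the intervals $[2^j,2^{j+1}]$, put $q_m(z)=\int q(tz)e_m(t)\,dt/t$.
For the $k$-th trigonometric function on $[2^j,2^{j+1}]$, one integration by parts shows that
$q_m(z)=(1+|k|)^{-1}q^{(k)}(2^jz)$, where the functions $q^{(k)}$ satisfy the same Mikhlin bounds as $q$, uniformly in $k$.
Hence the dyadic square function of each $q^{(k)}$ is bounded uniformly.
By Parseval's identity in $t$ and the convergence of $\sum_k(1+|k|)^{-\min\{p,2\}}$, we obtain (2).
\end{proof}

\section{Key lemmas}\label{section3}
All functions denoted by $f,g,h,G,H$ in this section belong to $\A$. Put
\[
\Gamma(\xi,\eta)=\psi(\xi)+\psi(\eta)-\psi(\xi+\eta),\qquad
\Gamma_j(f,g)=T_{\Gamma^j}(f,g),\quad j=0,1,2,\dots.
\]
By \eqref{LK}, $\Gamma(\xi,\eta)=\la b(\xi),b(-\eta)\ra$, where
\[
b(\xi)=\big(\sqrt c,\ \sqrt2B\xi,\ e^{iy\cdot\xi}-1\big)\in\C\oplus\C^n\oplus L^2(\nu).
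\]
We define functions with values in the tensor powers of this Hilbert space by
\[
\D^jf(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{ix\cdot\xi}\widehat f(\xi)\,b(\xi)^{\otimes j}\,d\xi .
\]
Then $\Gamma_j(f,g)=\la\D^jf,\D^j\overline g\ra$.

\begin{lem}\label{lem-chaos}
For $t>0$ and $j\ge0$,
\begin{gather}
\sum_{k\ge0}\frac{t^k}{k!}\|\D^kP_tf(x)\|^2=P_t(|f|^2)(x),\label{chaos}\\
|P_t\Gamma_j(P_tg,h)|\lesssim t^{-j}(P_{2t}|g|^2)^{1/2}(P_t|h|^2)^{1/2}.\label{chaos-dual}
\end{gather}
\end{lem}

\begin{proof}
We have $e^{-t\psi(\xi+\eta)}=e^{t\Gamma(\xi,\eta)}e^{-t\psi(\xi)}e^{-t\psi(\eta)}$.
Since $\|b(\xi)\|^2\le2\operatorname{Re}\psi(\xi)$, we also have
$|\Gamma(\xi,\eta)|\le\operatorname{Re}\psi(\xi)+\operatorname{Re}\psi(\eta)$.
We may therefore expand $e^{t\Gamma}$ under the integral sign, and obtain
\[
P_t\Gamma_j(f,h)=\sum_{k\ge0}\frac{t^k}{k!}\Gamma_{j+k}(P_tf,P_th).
\]
The case $j=0$, $h=\overline f$ is \eqref{chaos}.
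Next take $f=P_tg$, and estimate each term by \eqref{chaos} at the times $2t$ and $t$.
This gives \eqref{chaos-dual} with the constant $\sum_k2^{-(j+k)/2}(j+k)!/k!$.
\end{proof}

The first part of the next lemma takes the place of the usual information on the Fourier support of a product.

\begin{lem}\label{lem-product}
\begin{enumerate}
\item For $t>0$ and a positive integer $N$,
\[
|(tL)^N(R_t^Nf\cdot R_t^Ng)|\lesssim[f]_t[g]_t .
\]
\item If $0<\tau\le u$ and $v=R_ug$, then
\[
|R_\tau(vf)-vR_\tau f|\lesssim(\tau/u)^{1/2}R_\tau\big([f]_\tau[g]_u\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $j\ge1$, \eqref{resolvent}, \eqref{chaos} and the Cauchy-Schwarz inequality give
\begin{equation}\label{gradient}
t^{j/2}\|\D^jR_t^jf\|\lesssim\int_0^\infty\tau^{j/2-1}e^{-\tau}(P_{t\tau}|f|^2)^{1/2}d\tau
\lesssim(R_t^{j/2}|f|^2)^{1/2}.
\end{equation}

(1) Expand $\psi(\xi+\eta)^N=(\psi(\xi)+\psi(\eta)-\Gamma(\xi,\eta))^N$.
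The function in question is then a linear combination of
\[
t^j\Gamma_j\big(R_t^j(I-R_t)^iR_t^kf,\ R_t^j(I-R_t)^kR_t^ig\big),\qquad i+j+k=N.
\]
Since $|(I-R_t)^iR_t^kf|^2\lesssim\sum_{l=0}^NR_t^l|f|^2$, each term is $\lesssim[f]_t[g]_t$ by \eqref{gradient}.

(2) Let $h=R_\tau f$. Then $(I+\tau L)(vh)=vf+\tau(hLv-\Gamma_1(h,v))$, and so
\[
R_\tau(vf)-vR_\tau f=\tau R_\tau\big(\Gamma_1(h,v)-hLv\big).
\]
We have $|h|\lesssim[f]_\tau$ and $|Lv|=u^{-1}|(I-R_u)g|\lesssim u^{-1}[g]_u$.
By \eqref{gradient}, $|\Gamma_1(h,v)|\lesssim(\tau u)^{-1/2}[f]_\tau[g]_u$. This proves (2).
\end{proof}

The quadratic averages $[f]_t$ cannot be controlled in $L^1$.
At that endpoint we turn the integrable factor into a weight.

\begin{lem}\label{lem-L1}
Let $\psi$ be real, $s>0$, and let $m>s$ be an integer. Then
\[
\|(I+L)^s(fg)\|_1\lesssim\|(I+L)^{m+2}f\|_1\|(I+L)^sg\|_\infty .
\]
\end{lem}

\begin{proof}
We rename $1+\psi$ as $\psi$. Thus $P_t1\le e^{-t}$, and the goal is
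$\|L^s(fg)\|_1\lesssim\|L^{m+2}f\|_1\|L^sg\|_\infty$.
The operator $L^{-1}=\int_0^\infty P_t\,dt$ is a positive contraction on $L^1$.
Hence $w=L^{-1}\sum_{k=1}^{m+2}|L^kf|$ satisfies
\[
P_tw\le w,\qquad\|w\|_1\lesssim\|L^{m+2}f\|_1,\qquad|L^kf|\le w\quad(0\le k\le m+1).
\]
Let $\|\cdot\|_w$ be the norm of $L^2(w\,dx)$. By the symmetry of $P_t$,
\begin{equation}\label{contraction}
e^t\|P_tG\|_w^2\le\int P_t(|G|^2)\,w\,dx\le\|G\|_w^2 .
\end{equation}

We claim that, for all $t>0$,
\begin{equation}\label{claim}
\Big|\int f\cdot R_t^{m+1}G\cdot(tL)^mH\,dx\Big|\lesssim\|G\|_w\|H\|_w .
\end{equation}
Let first $t\le1$. Then $f=R_t^{m+1}f'$ with $|f'|\lesssim w$.
The frequencies $\xi,\eta,\zeta$ of the three factors add up to zero, and $\psi$ is even. Hence
\[
\psi(\zeta)=\psi(\xi)-\psi(\eta)+\Gamma(\eta,\zeta).
\]
Expanding the $m$-th power as in the preceding proof, we write the integral in \eqref{claim} as a linear combination of
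\begin{equation}\label{claim-term}
t^j\int R_t^{j+1}f''\cdot\Gamma_j(R_t^{j+1}G',H)\,dx,\qquad 0\le j\le m,
\end{equation}
where $|f''|\lesssim w$ and $\|G'\|_w\lesssim\|G\|_w$.
For $a,b>0$ and $r=\min\{a,b\}$, \eqref{chaos-dual} and \eqref{contraction} give
\begin{align*}
\Big|\int P_{at}f''\cdot\Gamma_j(P_{bt}G',H)\,dx\Big|
&=\Big|\int P_{(a-r)t}f''\cdot P_{rt}\Gamma_j(P_{rt}P_{(b-r)t}G',H)\,dx\Big|\\
&\lesssim(rt)^{-j}\|G\|_w\|H\|_w .
\end{align*}
Integration against $a^jb^je^{-a-b}\,da\,db$ bounds \eqref{claim-term} as required.
Let now $t>1$. By \eqref{contraction}, the operator $(I+L)R_t=t^{-1}(I+L^{-1})(I-R_t)$ has norm at most $6/t$ on $L^2(w\,dx)$.
Writing $R_t=R_1(I+L)R_t$, we deduce \eqref{claim} from the case $t=1$.

Put $U_t=R_t(I-R_t)$. On the Hilbert space $L^2(w\,dx)$, $P_t$ is a contraction semigroup.
It is strongly continuous, because $C_c^\infty$ is dense.
By the dilation theorem of Sz.-Nagy \cite[Section I.8]{NF}, it is the compression of a unitary group.
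Since $\int_0^\infty|ty|^2|1+ity|^{-4}\,dt/t\lesssim1$ for $y\in\R$, the spectral theorem yields
\begin{equation}\label{weighted-square}
\int_0^\infty\|U_tG\|_w^2\frac{dt}t\lesssim\|G\|_w^2 .
\end{equation}
As in \eqref{reproducing}, $g$ is a constant multiple of $\int_0^\infty t^sR_t^{m+1}U_tL^sg\,dt/t$,
and $L^sh$ is a constant multiple of $\int_0^\infty\tau^{-s}(\tau L)^mR_\tau^mU_\tau h\,d\tau/\tau$.
Using either $|f|\le w$ or \eqref{claim}, we get
\[
\Big|\int fg\,L^sh\,dx\Big|\lesssim\int_0^\infty\!\!\int_0^\infty
\Big(\frac t\tau\Big)^s\min\Big\{1,\frac\tau t\Big\}^m\|U_tL^sg\|_w\|U_\tau h\|_w\frac{dt}t\frac{d\tau}\tau .
\]
Since $0<s<m$, Young's inequality and \eqref{weighted-square} bound this by a constant times
$\|L^sg\|_w\|h\|_w\le\|w\|_1\|L^sg\|_\infty\|h\|_\infty$. The lemma follows by duality.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{section4}
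We write $f,g$ for $f_1,f_2$. The integer $N$ will be chosen large, depending only on the orders and exponents. Set
\[
E_\tau(f,g)=S_\tau(fg)-gS_\tau f-fS_\tau g,\qquad f_t=c_2R_t^NS_tf,\qquad g_u=c_2R_u^NS_ug.
\]
By \eqref{reproducing}, $\Lambda=c_1\int_0^\infty\tau^{-s}E_\tau\,d\tau/\tau$ and
\[
\Lambda(f,g)=\Lambda_1(f,g)+\Lambda_1(g,f),\qquad
\Lambda_1(f,g)=\iint_{t\le u}\Lambda(f_t,g_u)\frac{dt}t\frac{du}u .
\]
For $0<\epsilon<s$ let
\begin{equation}\label{FG}
F_t=t^{\epsilon-s}S_tf,\qquad G_u=u^{-\epsilon}S_ug .
\end{equation}
The substitution $\tau=at$, $u=bt$ gives
\begin{equation}\label{Lambda1}
\Lambda_1(f,g)=c_1c_2^2\int_0^\infty\!\!\int_1^\infty a^{-s}b^\epsilon B_{a,b}(F,G)\frac{db}b\frac{da}a,
\end{equation}
where
\[
B_{a,b}(F,G)=\int_0^\infty E_{at}(R_t^NF_t,R_{bt}^NG_{bt})\frac{dt}t .
\]

\begin{lem}\label{lem-B}
Let $1<q_1,q_2<\infty$, $1/p=1/q_1+1/q_2\le1$ and $0<\kappa<2\gamma(q_1,q_2)$.
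For $a>0$ and $b\ge1$ put $\beta=\min\{1,a^N,(a/b)^{1/2}\}$.
Then, for all families $F,G$ with values in $\A$,
\[
\|B_{a,b}(F,G)\|_p\lesssim\beta^\kappa\|F\|_{q_1,2}\|G\|_{q_2,2}.
\]
With the norms $\|\cdot\|^*_{q_i,2}$ on the right, the estimate holds for $1<q_1,q_2\le\infty$.
\end{lem}

\begin{proof}
Write $\tau=at$, $u=bt$, $h=R_t^NF_t$ and $v=R_u^NG_u$.
By Lemma \ref{lem-vector} (1), polynomials in $R_\tau$, $R_t$ or $R_u$ act boundedly
for the norms $\|\cdot\|_{p,1}$ and $\|\cdot\|_{q_i,2}$, uniformly in $a$ and $b$.
The inequalities of Cauchy-Schwarz and H\"older then give the estimate with $1$ in place of $\beta^\kappa$, for all admissible exponents.

We next prove it with $\beta$ in place of $\beta^\kappa$ when $q_1,q_2\ge2$. We have
\begin{equation}\label{easy-terms}
S_\tau h=a^NR_\tau^NS_tF_t,\qquad S_\tau v=(a/b)^NR_\tau^NS_uG_u .
\end{equation}
Also $v=R_t^NG'_t$ with $G'_t=(b^{-1}I+(1-b^{-1})R_u)^NG_u$. By Lemma \ref{lem-product} (1),
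\[
|S_\tau(hv)|=a^N|R_\tau^N(tL)^N(hv)|\lesssim a^NR_\tau^N\big([F_t]_t[G'_t]_t\big).
\]
These formulas and Lemma \ref{lem-vector} (1) give the factor $a^N$.
If $a\le b$, we write
\begin{equation}\label{commutator}
E_\tau(h,v)=-\sum_{i=0}^{N-1}(I-R_\tau)^i\,C_\tau\,(I-R_\tau)^{N-1-i}h-hS_\tau v,
\end{equation}
where $C_\tau\phi=R_\tau(v\phi)-vR_\tau\phi$.
Lemma \ref{lem-product} (2), \eqref{easy-terms} and Lemma \ref{lem-vector} (1) now give the factor $(a/b)^{1/2}$.

Suppose that $q_1<2$. Since $\kappa<2(1-1/q_1)$, there is $r\in(1,q_1)$ with $1/q_1=\kappa/2+(1-\kappa)/r$.
With $\lambda=(1/q_2)/(1-1/q_1)\le1$, we have
\[
\Big(\frac1{q_1},\frac1{q_2}\Big)=\kappa\Big(\frac12,\frac\lambda2\Big)
+(1-\kappa)\Big(\frac1r,\lambda\Big(1-\frac1r\Big)\Big).
\]
The two estimates already proved extend by density to the spaces $L^q(\R^n;L^2(dt/t))$,
and bilinear complex interpolation gives the assertion. The case $q_2<2$ is treated in the same way.

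For the norms $\|\cdot\|^*_{q_i,2}$ we run the same argument for each fixed $t$.
Lemma \ref{lem-vector} is then replaced by the boundedness of $M_t$ on $L^q$, $1\le q\le\infty$.
If an exponent is infinite, the corresponding function is kept fixed in the interpolation.
We obtain $\|E_\tau(h,v)\|_p\lesssim\beta^\kappa\|F_t\|_{q_1}\|G_u\|_{q_2}$, and integrate in $t$.
\end{proof}

Assume that $\epsilon<\min\{s,\gamma(q_1,q_2)\}$.
Choose $\epsilon'\in(\epsilon,s)$ and $\kappa$ with $2\epsilon'<\kappa<2\gamma(q_1,q_2)$. Then
\[
a^{-s}b^\epsilon\beta^\kappa\le a^{\epsilon'-s}\min\{1,a\}^{N(\kappa-2\epsilon')}\,b^{\epsilon-\epsilon'}.
\]
This is integrable in \eqref{Lambda1} as soon as $N(\kappa-2\epsilon')>s$.
Hence, for all large $N$, the families \eqref{FG} satisfy
\begin{equation}\label{basic}
\|\Lambda_1(f,g)\|_p\lesssim\|F\|_{q_1,2}\|G\|_{q_2,2},\qquad
\|\Lambda_1(f,g)\|_p\lesssim\|F\|^*_{q_1,2}\|G\|^*_{q_2,2}
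\end{equation}
in the respective ranges of Lemma \ref{lem-B}.

\begin{proof}[Proof of Theorem \ref{main1} (1)]
By H\"older's inequality and symmetry, it is enough to estimate $\Lambda_1(f,g)$.
Take $0<\epsilon<\min\{s,\gamma(p_1,p_2),\gamma(\wt p_1,\wt p_2)\}$, and put
\[
\vartheta=\frac\epsilon s,\qquad\frac1{q_i}=\frac{1-\vartheta}{p_i}+\frac\vartheta{\wt p_i},\quad i=1,2.
\]
Then $1/q_1+1/q_2=1/p$ and $\epsilon<\gamma(q_1,q_2)$.
For $X,Y\ge0$ and $0<\rho<s$, we have
\begin{equation}\label{Hedberg}
\Big(\int_0^\infty t^{-2\rho}\min\{X,t^sY\}^2\frac{dt}t\Big)^{1/2}\approx X^{1-\rho/s}Y^{\rho/s}.
\end{equation}
Suppose that $(p_1,p_2)\ne(\wt p_1,\wt p_2)$, so that $q_1,q_2<\infty$.
Lemma \ref{lem-St}, \eqref{Hedberg} and \eqref{ergodic} give
\begin{align*}
\|F\|_{q_1,2}&\lesssim\|(\M L^sf)^{1-\vartheta}(\M f)^\vartheta\|_{q_1}
\lesssim\|L^sf\|_{p_1}^{1-\vartheta}\|f\|_{\wt p_1}^\vartheta,\\
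\|G\|_{q_2,2}&\lesssim\|(\M g)^{1-\vartheta}(\M L^sg)^\vartheta\|_{q_2}
\lesssim\|g\|_{p_2}^{1-\vartheta}\|L^sg\|_{\wt p_2}^\vartheta .
\end{align*}
If $(p_1,p_2)=(\wt p_1,\wt p_2)$, the norm estimate in Lemma \ref{lem-St} and \eqref{Hedberg}
give the same final bounds for $\|F\|^*_{q_1,2}$ and $\|G\|^*_{q_2,2}$. In both cases, \eqref{basic} yields
\begin{equation}\label{geometric}
\|\Lambda_1(f,g)\|_p\lesssim\big(\|L^sf\|_{p_1}\|g\|_{p_2}\big)^{1-\vartheta}
\big(\|f\|_{\wt p_1}\|L^sg\|_{\wt p_2}\big)^\vartheta,
\end{equation}
which is at most the sum of the two products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1} (2)]
Here $f$ is measured in $L^1$ and $g$ in $L^\infty$, and the two halves of $\Lambda$ need different arguments.

\medskip\noindent
{\it Estimate for $\Lambda_1(f,g)$}.
In the notation of the proof of Lemma \ref{lem-B}, we show that
\[
\|E_\tau(h,v)\|_1\lesssim\min\{1,a^{N-3},(a/b)^{1/2}\}\|F_t\|_1\|G_u\|_\infty .
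\]
The factor $1$ is clear.
Lemma \ref{lem-L1}, applied to $t\psi$ with the order $N-3$ and $m=N-2$, gives
$\|(tL)^{N-3}(hv)\|_1\lesssim\|F_t\|_1\|G_u\|_\infty$.
Since $S_\tau=a^{N-3}(I-R_\tau)^3R_\tau^{N-3}(tL)^{N-3}$, this and \eqref{easy-terms} give the factor $a^{N-3}$ for $a\le1$.
If $a\le b$, then $\|C_\tau\phi\|_\infty\lesssim(a/b)^{1/2}\|G_u\|_\infty\|\phi\|_\infty$ by Lemma \ref{lem-product} (2).
The transpose of $C_\tau$ is $-C_\tau$, because $\psi$ is real.
So the same bound holds on $L^1$, and \eqref{commutator} gives the factor $(a/b)^{1/2}$.
The previous argument, with $\kappa=1$ and $\epsilon<\min\{s,1/2\}$, now proves \eqref{geometric} for the present exponents.

\medskip\noindent
{\it Estimate for $\Lambda_1(g,f)$}.
Let $N\ge s+3$. Lemma \ref{lem-L1} for $t\psi$ and \eqref{resolvent} show that
\begin{equation}\label{one-scale}
\|\Lambda(\phi_1,\phi_2)\|_1\lesssim t^{-s}\|(I+tL)^N\phi_1\|_1\|(I+tL)^s\phi_2\|_\infty
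\end{equation}
for all $t>0$ and $\phi_1,\phi_2\in\A$. For any $T>0$, \eqref{Phi} gives
\[
\Lambda_1(g,f)=\int_0^T\Lambda(f_t,g-\Phi_tg)\frac{dt}t+\Lambda(\Phi_Tf,g-\Phi_Tg)
+\int_T^\infty\Lambda(\Phi_tf,g_t)\frac{dt}t .
\]
We use Lemma \ref{lem-St}, the divisibility properties of $\pi_N$, and the identity
$(I+tL)^sS_t=(I-R_t)^{N-s}(tL)^s$. They give
\begin{align*}
\|(I+tL)^Nf_t\|_1&\lesssim t^s\|L^sf\|_1,&
\|(I+tL)^s(g-\Phi_tg)\|_\infty&\lesssim t^s\|L^sg\|_\infty,\\
\|(I+tL)^N\Phi_tf\|_1&\lesssim\|f\|_1,&
\|(I+tL)^sg_t\|_\infty&\lesssim\|g\|_\infty .
\end{align*}
Hence, by \eqref{one-scale},
\[
\|\Lambda_1(g,f)\|_1\lesssim T^s\|L^sf\|_1\|L^sg\|_\infty+\|f\|_1\|L^sg\|_\infty+T^{-s}\|f\|_1\|g\|_\infty .
\]
We may assume $f\ne0$, and then $L^sf\ne0$. The choice $T^s=\|f\|_1/\|L^sf\|_1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\epsilon=s_2$ and $q_i=p_i$.
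Since $t^{-\rho}S_t=(I-R_t)^{N-\rho}R_t^\rho L^\rho$ for $0<\rho<N$, Lemma \ref{lem-vector} (2) gives
$\|F\|_{p_1,2}\lesssim\|L^{s_1}f\|_{p_1}$ and $\|G\|_{p_2,2}\lesssim\|L^{s_2}g\|_{p_2}$.
So \eqref{basic} bounds $\Lambda_1(f,g)$ by the first term in the theorem.
With $\epsilon=\wt s_1$, it bounds $\Lambda_1(g,f)$ by the second term.
We take one $N$ that is large enough for both.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{section5}
We estimate the trilinear form $\int L^sT_\sigma(f_1,f_2)\,f_0\,dx$ for $f_0\in\Sh(\R^n)$.
Put $1/p_0=1-1/p$, $L_0=\psi(-D)$ and $L_1=L_2=L$.
The symbol of the form is $z_0^sF(z)$, where $z_i$ stands for the symbol of $L_i$ acting on $f_i$.

Let $Q_m(z)=z^m(1+z)^{-2m}$.
We fix integers $N$ and $m\ge N+s+3$, where $N$ will be chosen at the end.
We insert the identity $c\int_0^\infty Q_m(t_iz_i)\,dt_i/t_i=1$ for $i=0,1,2$,
and split the domain of $(t_0,t_1,t_2)$ into the six regions $t_i\le t_j\le t_k$.
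By symmetry in $f_1$ and $f_2$, it suffices to treat the three regions with $t_1\le t_2$,
and to bound their contributions by
\[
\prod_{l=0}^2\|h_l\|_{p_l},\qquad(h_0,h_1,h_2)=(f_0,L^sf_1,f_2).
\]
Fix one of these regions, and note that $k\ne1$.
Integrate in $t_k$, and put $t_j=t$ and $t_i=at$ with $0<a\le1$.
As a form in $(h_0,h_1,h_2)$, the contribution is a constant times the integral, with respect to $da\,dt/(at)$, of the forms with symbols
\begin{equation}\label{piece}
z_0^sz_1^{-s}F(z)\,Q_m(w_1)Q_m(w_2)\,\pi_m\Big(\frac1{1+w_3}\Big),\qquad w=(atz_i,tz_j,tz_k).
\end{equation}

\medskip\noindent
{\it Separation of variables}.
Let $q=Q_{N+1}$, and write \eqref{piece} as
\[
H(w)\,q(w_1)q(w_2)(1+w_3)^{-N}.
\]
The function $H$ depends on $a$ and $t$, and is holomorphic on $\Sigma_\theta^3$.
Put $\la z\ra=\max\{|z|,|z|^{-1}\}$. Since $a\le1$ and $k\ne1$, we have
\[
|z_0^sz_1^{-s}|\le a^{-s}\big(\la w_1\ra\la w_2\ra(1+|w_3|)\big)^s,\qquad
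|w_3\partial_{w_3}F|\le\big(\la w_1\ra\la w_2\ra|w_3|\big)^\delta,
\]
the second by \eqref{F-cond}.
The factor $z_0^sz_1^{-s}$ is either independent of $w_3$ or a multiple of $w_3^s$.
It follows that $H$ has a holomorphic limit $H_0(w_1,w_2)$ as $w_3\to0$, and that
\[
|H_0(w_1,w_2)|\lesssim\frac{a^{-s}}{\la w_1\ra\la w_2\ra},\qquad
\Big|H(w)-\frac{H_0(w_1,w_2)}{1+w_3}\Big|\lesssim\frac{a^{-s}}{\la w_1\ra\la w_2\ra\la w_3\ra^{\delta'}} .
\]
Here $\delta'=\min\{\delta,s\}$ if $s>0$, and $\delta'=\delta$ if $s=0$.

Let $\mathcal C$ be the boundary of $\Sigma_{\theta'}$, where $\theta'=(\theta+\pi/2)/2$, and let $\rho_\zeta(z)=\zeta/(\zeta-z)$.
Note that $\rho_{-1}(z)=1/(1+z)$.
Applying Cauchy's formula to the two functions just estimated, we obtain
\[
H(w)=\int A_{a,t}(\zeta)\,\rho_{\zeta_1}(w_1)\rho_{\zeta_2}(w_2)\rho_{\zeta_3}(w_3)\,d\lambda(\zeta),
\qquad w\in\Sigma_{\theta'}^3 .
\]
Here $|A_{a,t}(\zeta)|\lesssim a^{-s}$, and $\lambda$ is a finite positive measure on
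$\mathcal C^2\times(\mathcal C\cup\{-1\})$ which depends only on $\theta$ and $\delta'$.
It remains to estimate, uniformly in $\zeta$,
\[
J=\int_0^\infty\Big|\int U_tV_tW_t\,dx\Big|\frac{dt}t,
\]
where
\[
U_t=(\rho_{\zeta_1}q)(atL_i)h_i,\quad
V_t=(\rho_{\zeta_2}q)(tL_j)h_j,\quad
W_t=\rho_{\zeta_3}(tL_k)(I+tL_k)^{-N}h_k .
\]

\medskip\noindent
{\it A bound for $J$ without decay}.
For $\zeta\in\mathcal C\cup\{-1\}$ we have $-\operatorname{Re}\zeta\approx|\zeta|$ and
$\rho_\zeta(tL)=-\zeta\int_0^\infty e^{\tau\zeta}P_{t\tau}\,d\tau$.
Hence $|\rho_\zeta(tL)f|\lesssim R_{t/|\operatorname{Re}\zeta|}|f|$.
Let $1<r_0,r_1,r_2<\infty$ and $\sum_l1/r_l=1$. By Lemma \ref{lem-vector} and \eqref{ergodic},
\begin{equation}\label{J1}
J\le\|U\|_{r_i,2}\|V\|_{r_j,2}\Big\|\sup_{t>0}|W_t|\Big\|_{r_k}\lesssim\prod_{l=0}^2\|h_l\|_{r_l}.
\end{equation}

\medskip\noindent
{\it A bound for $J$ with decay}.
The symbols of $L_0,L_1,L_2$ have the same modulus.
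Plancherel's theorem and Lemma \ref{lem-product} (1) for $L_k$ therefore give
\begin{align*}
\Big|\int U_tV_tW_t\,dx\Big|
&\le\|(tL_i)^{-N}U_t\|_2\|(tL_k)^N(V_tW_t)\|_2\\
&\lesssim\|(tL_i)^{-N}U_t\|_2\|(I+tL_k)^NV_t\|_2\|h_k\|_\infty .
\end{align*}
The multipliers acting on $h_i$ and $h_j$ in the last line are
$\lesssim a^N\la at\psi\ra^{-1}$ and $\lesssim\la t\psi\ra^{-1}$, respectively.
By the Cauchy-Schwarz inequality in $t$ and Plancherel's theorem,
\begin{equation}\label{J2}
J\lesssim a^N\|h_i\|_2\|h_j\|_2\|h_k\|_\infty .
\end{equation}

Now $J$ is the norm of a trilinear map with values in $L^1(dt/t)$.
We interpolate between \eqref{J1} and \eqref{J2}, giving the weight $\kappa=\min_l1/p_l$ to \eqref{J2}.
The result is $J\lesssim a^{N\kappa}\prod_l\|h_l\|_{p_l}$.
If $N\kappa>s$, then $\int_0^1a^{N\kappa-s}\,da/a<\infty$, and Theorem \ref{main3} follows. \qed

\section{Proof of Theorem \ref{main4}}\label{section6}

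\begin{proof}[Proof of the assertion (1)]
Take $\psi(\xi)=1-e^{-|T\xi|^2}$ with $T>0$.
By the binomial series, $L^sf=f+K_T*f$, where $K_T=T^{-n}K(\cdot/T)$,
and $K\in L^1(\R^n)$ is independent of $T$ and has integral $-1$.
Fix $f_1,f_2\in\Sh(\R^n)$ with $\int f_1f_2\,dx=1$.
The norms on the right of \eqref{KP} are bounded uniformly in $T$.
On the other hand, $T^n(K_T*(f_1f_2))(T\,\cdot)\to K$ in $L^1$ as $T\to\infty$. By Fatou's lemma,
\[
\liminf_{T\to\infty}T^{-n(1/p-1)}\|K_T*(f_1f_2)\|_p\ge\|K\|_p>0 .
\]
Hence the left side of \eqref{KP} tends to infinity.
\end{proof}

\begin{rem}\label{rem-discrete}
Suppose that $L$ is convolution with a finite measure on $\Z^n$.
Apply \eqref{KP} to functions $\sum_kF(k)\phi(x-k)$,
where $\phi\in C_c^\infty((0,1)^n)$ increases to the indicator function of the cube.
This gives \eqref{KP} for finitely supported sequences on $\Z^n$, with the same constant.
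In particular, Theorem \ref{main1} holds for the generators of random walks on $\Z^n$.
\end{rem}

\begin{proof}[Proof of the assertion (2)]
By Remark \ref{rem-discrete}, we may work on $\Z^n$.
Fix an integer $N>s$. Let $K$ be a large integer and $n=K^2$. Let $L=I-\mu$, where
\[
\mu F(k)=\frac1n\sum_{j=1}^nF(k+e_j),\qquad\text{so that}\qquad\psi(\xi)=1-\frac1n\sum_{j=1}^ne^{i\xi_j}.
\]
Since $\|S_\tau F\|_{\ell^q}\lesssim\min\{\|F\|_{\ell^q},\tau^N\|L^NF\|_{\ell^q}\}$, \eqref{reproducing} implies
\begin{equation}\label{moment}
\|L^sF\|_{\ell^q}\lesssim\|F\|_{\ell^q}^{1-s/N}\|L^NF\|_{\ell^q}^{s/N},\qquad q=1,\infty,
\end{equation}
with a constant depending only on $s$ and $N$.

Set $F=(K^{-1}\sum_{l=0}^{K-1}\mu^l)^N\delta_0$.
This sequence is nonnegative, has sum one, and is supported where all $k_j\le0$ and $\sum_j|k_j|\le NK$.
We have $L^NF=K^{-N}(I-\mu^K)^N\delta_0$, so $\|L^sF\|_{\ell^1}\lesssim K^{-s}$ by \eqref{moment}.

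Next set
\[
G(k)=\chi(\epsilon k)(-1)^{\min\{d(k),NK\}},\qquad d(k)=\sum_{j=1}^n\max\{-k_j,0\},
\]
where $\chi\in C_c^\infty(\R^n)$, $0\le\chi\le1$, and $\chi=1$ near the origin.
If $d(k)>NK$, no step $k\mapsto k+e_j$ changes the sign.
If $d(k)\le NK$, at most $NK$ of these $n$ steps do.
Thus $\|LG\|_{\ell^\infty}\le3N/K$ for small $\epsilon$.
Since $L$ has norm at most $2$, \eqref{moment} gives $\|L^sG\|_{\ell^\infty}\lesssim K^{-s/N}$.

For small $\epsilon$ we also have $F(k)G(k)=(-1)^{k_1+\dots+k_n}F(k)$.
At $\xi=(\pi,\dots,\pi)$, the Fourier transform of this sequence equals $1$, and $\psi$ equals $2$.
Therefore $\|L^s(FG)\|_{\ell^1}\ge2^s$.
The constant in \eqref{KP} must then satisfy $C\gtrsim K^{s/N}$, and $K$ is arbitrary.
\end{proof}

\end{document}
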